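\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\Med}{\mathrm{Med}}
\newcommand{\DoM}{\textsc{DoM}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\med}{median}

\title{Three Ballots versus One:\\
Strategyproof Rank Aggregation beyond the Random Dictator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In rank aggregation, $n$ voters submit rankings of $m$ alternatives and a mechanism returns one ranking. A voter's cost is the Kendall tau distance between her ranking and the output. The \emph{Kemeny} objective is the sum of these costs.

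The objective has a polynomial-time approximation scheme when incentives are ignored. For mechanisms that are strategyproof in expectation, the best guarantee we are aware of is the factor $2-2/n$ of the random dictator, which holds in every metric space. We prove that the factor $2$ can be beaten by a constant, and that the factor $1$ cannot be approached:

\begin{enumerate}
\item \textbf{Upper bound: Three ballots suffice.} The ``Dictator-or-Median'' mechanism samples three voters. With probability $3/4$ it returns the first ballot, and otherwise it sorts the alternatives by their median position on the three ballots. It is strategyproof in expectation and has approximation ratio at most $37/20=1.85$ for all $n$ and $m$.

\item \textbf{Lower bounds: A constant loss is necessary.} Every mechanism that is strategyproof in expectation has worst-case ratio at least $31/30$, already with five alternatives. Mechanisms that treat each pair of alternatives separately cannot improve on the random dictator at all.
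\end{enumerate}
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Merging several rankings into one is a basic task in voting, committee decisions and web search. The standard objective, due to Kemeny~\cite{Kem59}, is to minimize the total number of pairwise disagreements between the output and the submitted rankings. Its computational side is well understood. The problem is NP-hard~\cite{BTT89,DKNS01}, simple algorithms achieve ratios well below $2$~\cite{ACN08}, and there is a polynomial-time approximation scheme~\cite{KS07}.

These algorithms assume that the rankings are sincere. A voter who wants the output to be close to her own ranking may prefer to submit a different one. Rules that are immune to such manipulation have been studied since the work of Bossert and Storcken~\cite{BS92}, with largely negative conclusions. The Kemeny rule is manipulable once there are four alternatives~\cite{Ath16}. Lederer~\cite{Led26} recently proved that, for $m\ge5$ and even $n$, no deterministic rule is anonymous, unanimous and strategyproof.

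Randomization gives a simple way out. The \emph{random dictator} returns the ballot of a uniformly random voter. It is strategyproof, and its approximation ratio is $2-2/n$ in every metric space~\cite{AFPT09}. This guarantee uses only the triangle inequality. To our knowledge, no strategyproof mechanism was known to have a ratio bounded away from $2$ for rankings.

\paragraph{Why $2$ is a barrier.}
The following profile defeats every mechanism that returns one of the submitted ballots.

\begin{example}\label{ex:star}
Fix a ranking of $m=2n$ alternatives. Voter $i$ submits this ranking with positions $2i-1$ and $2i$ exchanged. The fixed ranking has total cost $n$, while every submitted ballot has total cost $2n-2$.
\end{example}

To do better on this profile, a mechanism has to overrule small minorities. The obvious way is to decide each pair of alternatives by a vote that favors the majority. Such decisions need not be transitive, and we show below that no rule of this kind beats $2-2/n$. A better mechanism must therefore let a voter's opinion on one pair affect the outcome on other pairs. That dependence is what creates opportunities to manipulate. This leads to two questions.

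\begin{question}\label{q:upper}
Is there a mechanism that is strategyproof in expectation and approximates the Kemeny objective within $2-\Omega(1)$, for all numbers of voters and alternatives?
\end{question}

\begin{question}\label{q:lower}
Can such mechanisms achieve every ratio $1+\varepsilon$, as algorithms without incentive constraints do?
\end{question}

We answer the first question positively and the second negatively.

\subsection{Our results}

Table~\ref{tab:results} lists the bounds.

\begin{table}[h]
\centering
\small
\begin{tabular}{l c c}
\hline
Strategyproof mechanisms & Lower bound & Upper bound\\
\hline
Returning a submitted ballot & $2-2/n$ (Example~\ref{ex:star}) & $2-2/n$ \cite{AFPT09}\\
Pairwise & $2-2/n$ (Theorem~\ref{thm:pairwise}) & $2-2/n$ \cite{AFPT09}\\
Unrestricted & $31/30$ (Theorem~\ref{thm:lower}) & $37/20$ (Theorem~\ref{thm:main})\\
\hline
\end{tabular}
\caption{Approximation ratios for the Kemeny objective. The three lower bounds hold for $m\ge 2n$, for $m\ge3$, and for $m\ge5$ with $n$ a multiple of $11$, respectively.}
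\label{tab:results}
\end{table}

Our main result is the Dictator-or-Median mechanism ($\DoM$), which is strategyproof in expectation and has ratio at most $37/20$ (Theorem~\ref{thm:main}). This improves on the random dictator for every $n\ge14$. The mechanism reads only three ballots and runs in time $O(m)$ once they are sampled. It treats all voters and all alternatives symmetrically. If every voter ranks $a$ above $b$, then so does every possible output.

The median step is manipulable on its own. We show that a lie gains little in this step, and that the dictator step always takes the gain back. This argument is tight: the probability $1/4$ of the median step cannot be increased (Proposition~\ref{prop:tight}).

On the negative side, we prove a lower bound of $31/30$ for all mechanisms that are strategyproof in expectation, with no further assumptions (Theorem~\ref{thm:lower}). We also show that the random dictator is optimal among pairwise mechanisms (Theorem~\ref{thm:pairwise}). We do not determine the best possible ratio. Our results place it in the interval $[31/30,\,37/20]$.

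\subsection{Further related work}

\paragraph{Strategyproof rank aggregation.}
For three alternatives, the Kemeny rule with suitable tie-breaking is strategyproof~\cite{Ath16,ABE25}. For more alternatives, Athanasoglou, Bonkoungou and Ehlers~\cite{ABE25} construct strategyproof rules that are unanimous and not dictatorial. Lederer~\cite{Led26}, in addition to the theorem quoted above, shows that with four alternatives and enough voters, no strategyproof rule returns the majority relation whenever that relation is a ranking. He also bounds how much a voter can gain under several classical rules. These results concern deterministic rules. Theorem~\ref{thm:lower} is a quantitative impossibility that also covers randomized ones. Bossert and Sprumont~\cite{BS14} study a weaker incentive notion, based on betweenness, which the Kemeny rule satisfies.

\paragraph{Median positions and small samples.}
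Sorting by median position is a known aggregation heuristic~\cite{DKNS01,FKS03}. Its usual analysis goes through Spearman's footrule and the Diaconis--Graham inequality~\cite{DG77}, which loses a factor of $2$ and so cannot answer Question~\ref{q:upper}. The work closest to our approximation analysis is that of Carmel, Das and Nguyen~\cite{CDN26}. They show, for several distances on rankings, that if no submitted ranking is a good solution, then an aggregate of three or five of them is. This gives, among other results, a ratio of $1.9+\delta$ for an element-weighted Kendall tau distance in a parallel model. They do not consider incentives. Constant-size samples of voters also appear in the study of metric distortion~\cite{FGMP19}.

\paragraph{Facility location.}
Our problem is single-facility location on the set of permutations, within the framework of approximate mechanism design without money~\cite{PT13}. The random dictator is the benchmark on general networks~\cite{AFPT09}. Better mechanisms are known for particular spaces, such as three agents on a circle~\cite{Mei19} and Euclidean space~\cite{GJ25,Bar26}. The Euclidean mechanisms are based on coordinate-wise medians, which are strategyproof there. For rankings, the vector of median positions need not be a permutation, and sorting it destroys strategyproofness.

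\paragraph{Repairing incentives by mixing.}
Nissim, Smorodinsky and Tennenholtz~\cite{NST12} obtain truthful mechanisms by mixing a rule that each agent can barely influence with a rule that strictly punishes lies. Their guarantees are additive. We use the same principle, with the random dictator as the punishing rule. For a multiplicative improvement, we need an influence bound that is independent of $m$.

\subsection{Paper organization}
Section~\ref{sec:prelim} sets up the model, and Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:upper} presents and analyzes the mechanism. Section~\ref{sec:lower} contains the two lower bounds, and Section~\ref{sec:discussion} lists open problems. The appendices contain one calculation and the limits of the mechanism.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The rank aggregation problem.}
Let $\A$ be a set of $m$ alternatives. A \emph{ranking} is a bijection $x:\A\to[m]$, and $x$ ranks $a$ \emph{above} $b$ if $x(a)<x(b)$. We write rankings as lists, from top to bottom. The \emph{Kendall tau distance} $K(x,y)$ is the number of unordered pairs of alternatives that $x$ and $y$ order differently. One can transform $x$ into $y$ by $K(x,y)$ swaps of adjacent alternatives, reversing each such pair exactly once.

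A \emph{profile} is a tuple $P=(p_1,\dots,p_n)$ of rankings, also called ballots. A \emph{mechanism} $M$ maps every profile to a random ranking $M(P)$. For a ranking $w$, let
\[
D_P(w):=\E\big[K(w,M(P))\big].
\]
The \emph{social cost} of $M$ and the optimal cost are
\[
\SC(P):=\sum_{i=1}^n D_P(p_i),
\qquad
\OPT(P):=\min_{\sigma}\sum_{i=1}^n K(p_i,\sigma),
\]
where $\sigma$ ranges over all rankings. The \emph{approximation ratio} of $M$ is the least $\rho$ such that $\SC(P)\le\rho\cdot\OPT(P)$ for all $P$.

\begin{definition}[Strategyproofness]
A mechanism is \emph{strategyproof in expectation} if $D_P(p_i)\le D_{P'}(p_i)$ for every profile $P$, every voter $i$, and every profile $P'$ that differs from $P$ only in the ballot of voter $i$.
\end{definition}

From now on we shorten this to \emph{strategyproof}.

\begin{definition}[Pairwise mechanism]
A mechanism is \emph{pairwise} if, for all distinct $a,b\in\A$, the probability that it ranks $a$ above $b$ is determined by $a$, $b$ and the set of voters who rank $a$ above $b$.
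\end{definition}

\paragraph{The median of three rankings.}
Given rankings $x,y,z$, the \emph{median position} of an alternative $a$ is
\[
\mu(a):=\med\big(x(a),y(a),z(a)\big).
\]
The random ranking $\Med(x,y,z)$ lists the alternatives in increasing order of $\mu$, breaking ties uniformly at random. Thus $a$ is placed above $b$ with probability $1$, $1/2$ or $0$ according to whether $\mu(a)$ is less than, equal to or greater than $\mu(b)$. The following facts are immediate from the definition.
\begin{itemize}
\item[(M1)] The number $\mu(a)$ is the point closest to $x(a)$ in the interval with endpoints $y(a)$ and $z(a)$.
\item[(M2)] If two of the three rankings coincide, then $\Med(x,y,z)$ equals that ranking.
\item[(M3)] If all three rankings place $a$ above $b$, then $\mu(a)<\mu(b)$.
\end{itemize}

\section{Technical overview}\label{sec:overview}

\paragraph{Strategyproofness via bounded influence.}
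A lie at distance $k$ from the truth costs a voter $k/n$ under the random dictator. We compare this with what she can gain in the median step, following the lie one adjacent swap at a time. A swap changes at most two median positions, each by one unit. Sorting could in principle magnify this change, since an alternative might jump over a large group of tied ones. With three ballots it cannot: at most four other alternatives have their median at the two affected positions.

Two more observations give the sharp constant. If both swapped alternatives move, then there is no net gain. The event that exactly one moves says that the other two ballots differ in a certain parity. They are independent and identically distributed, so this has probability at most $1/2$. The resulting expected gain is at most $1$ per swap. A voter appears in the sample with probability at most $3/n$, which explains the weights $3/4$ and $1/4$.

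\paragraph{Approximation via separated pairs.}
Consider a pair on which a fraction $q$ of the voters disagree with the optimum. The pair contributes $q$ to the average optimal cost and $2q(1-q)$ to that of the random dictator. The random dictator is therefore close to ratio $2$ only when $q$ is small, and then a majority of three voters is almost always correct.

The median of three does not always follow the majority, however. A single dissenter can reverse the pair if the other two ballots place it in different parts of the ranking. We call such pairs \emph{separated}. A counting argument shows that two rankings separate at most as many pairs as they order differently. This global bound, together with an inequality for each pair, gives the ratio $37/20$.

\paragraph{Lower bound via a weighted majority cycle.}
We use a majority cycle on three blocks of alternatives. The optimum overrules the narrowest majority, which concerns the largest number of pairs. Two groups of voters dislike this outcome, and each can move the optimum by a common misreport. Strategyproofness forces the mechanism to serve both groups on the sincere profile about as well as it does after their misreports. This is incompatible with being nearly optimal on all three profiles.

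\section{Upper bound of $37/20$}\label{sec:upper}

We analyze the following mechanism.

\begin{algorithm}[H]
\caption{Dictator-or-Median ($\DoM$)}
\begin{algorithmic}[1]
\REQUIRE Ballots $p_1,\dots,p_n$
\STATE Draw $i_1,i_2,i_3\in[n]$ uniformly and independently (with replacement).
\STATE With probability $3/4$, return $p_{i_1}$. \hfill (dictator step)
\STATE Otherwise, return $\Med(p_{i_1},p_{i_2},p_{i_3})$. \hfill (median step)
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:main}
For all $n$ and $m$, the mechanism $\DoM$ is strategyproof in expectation and has approximation ratio at most $37/20$.
\end{thm}

The theorem combines Lemmas~\ref{lem:sp} and~\ref{lem:approx}, which we prove in turn.

\subsection{Strategyproofness}

\begin{lem}\label{lem:sp}
The mechanism $\DoM$ is strategyproof in expectation.
\end{lem}

\paragraph{The effect of one swap.}
For a voter with true ranking $w$, write
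\[
C_w(x,y,z):=\E\big[K(w,\Med(x,y,z))\big],
\]
where the expectation is over the tie-breaking only. We say that $y$ and $z$ \emph{straddle $a$ at $t$} if exactly one of $y(a)$ and $z(a)$ is at most $t$.

\begin{lem}[One swap]\label{lem:swap}
Let $w,x,y,z$ be rankings. Suppose that $x(a)=t$, $x(b)=t+1$ and $w(a)<w(b)$, and let $x'$ be obtained from $x$ by swapping $a$ and $b$. Then
\[
C_w(x,y,z)-C_w(x',y,z)\le
\begin{cases}
2 & \text{if $y$ and $z$ straddle exactly one of $a,b$ at $t$,}\\
0 & \text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
Let $\mu$ and $\mu'$ be the median positions before and after the swap. They agree outside $\{a,b\}$. If $a$ is straddled, then the interval with endpoints $y(a)$ and $z(a)$ contains both $t$ and $t+1$. By (M1), $\mu(a)=t$ and $\mu'(a)=t+1$. If $a$ is not straddled, then the interval lies in $[1,t]$ or in $[t+1,m]$, so $\mu'(a)=\mu(a)$. In the same way, the median position of $b$ goes from $t+1$ to $t$ if $b$ is straddled, and is unchanged otherwise.

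The cost $C_w$ is a sum over pairs of alternatives. We go through the pairs that contain $a$ or $b$.

For the pair $\{a,b\}$, the probability that $a$ is placed above $b$ does not increase. Since $w(a)<w(b)$, the voter gains nothing on this pair.

For $e\notin\{a,b\}$, the pairs $\{a,e\}$ and $\{b,e\}$ are affected only if $e$ belongs to
\[
F:=\big\{e\in\A\setminus\{a,b\} : \mu(e)\in\{t,t+1\}\big\}.
\]
The number $\mu(e)$ is one of $x(e),y(e),z(e)$, and $x(e)\notin\{t,t+1\}$. So every $e\in F$ occupies position $t$ or $t+1$ in $y$ or in $z$. Hence $|F|\le4$.

Fix $e\in F$. If $a$ is straddled, the probability that $e$ is placed above $a$ increases by exactly $1/2$. It goes from $1/2$ to $1$ if $\mu(e)=t$, and from $0$ to $1/2$ if $\mu(e)=t+1$. The voter's gain on $\{a,e\}$ is therefore
\[
g_a(e):=\tfrac12\sgn\big(w(a)-w(e)\big).
\]
If $b$ is straddled, the probability that $e$ is placed above $b$ decreases by exactly $1/2$, and the gain on $\{b,e\}$ is
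\[
g_b(e):=-\tfrac12\sgn\big(w(b)-w(e)\big).
\]

If neither $a$ nor $b$ is straddled, nothing changes. If exactly one is straddled, the total gain is at most $|F|/2\le2$. If both are straddled, then $w(a)<w(b)$ gives $g_a(e)+g_b(e)\le0$ for every $e\in F$, and the total gain is at most $0$.
\end{proof}

\paragraph{Averaging over the other two ballots.}
We now use the fact that $y$ and $z$ come from the same distribution.

\begin{lem}[Bounded influence]\label{lem:influence}
Let $y$ and $z$ be independent and identically distributed random rankings. For all rankings $w$ and $w'$,
\[
\E\big[C_w(w,y,z)\big]-\E\big[C_w(w',y,z)\big]\le K(w,w').
\]
\end{lem}

\begin{proof}
Transform $w$ into $w'$ by $K(w,w')$ adjacent swaps. No pair is swapped twice, so each swap reverses a pair that is still in the order given by $w$. Lemma~\ref{lem:swap} thus applies to every step. It suffices to show that each step gains at most $1$ in expectation.

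Consider a step that swaps $a$ and $b$ at positions $t$ and $t+1$. For a ranking $v$, let
\[
\chi(v):=\big(\mathbf 1[v(a)\le t]+\mathbf 1[v(b)\le t]\big)\bmod 2.
\]
The rankings $y$ and $z$ straddle exactly one of $a,b$ at $t$ if and only if $\chi(y)\ne\chi(z)$. Writing $s:=\Pr[\chi(y)=1]$, this event has probability $2s(1-s)\le1/2$. By Lemma~\ref{lem:swap}, the expected gain of the step is at most $2\cdot\frac12=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sp}]
Fix the ballots of all voters other than $i$. Suppose that voter $i$ has true ranking $w$ and reports $w'$, and let $k:=K(w,w')$. In the dictator step, the misreport increases her expected cost by exactly $k/n$.

For the median step, condition on which of the indices $i_1,i_2,i_3$ are equal to $i$.
\begin{itemize}
\item If none is, her report has no effect.
\item If at least two are, then by (M2) the output is her report, and the misreport does not help.
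\item If exactly one is, the other two ballots are drawn independently and uniformly from the remaining voters. Since $\Med$ is symmetric in its arguments, Lemma~\ref{lem:influence} bounds her expected gain by $k$. This case has probability $\frac3n(1-\frac1n)^2\le\frac3n$.
\end{itemize}
The misreport therefore increases her expected cost by at least
\[
\frac34\cdot\frac kn-\frac14\cdot\frac{3k}{n}=0.\qedhere
\]
\end{proof}

\subsection{The approximation ratio}

\begin{lem}\label{lem:approx}
On every profile $P$, the social cost of $\DoM$ is at most $\frac{37}{20}\OPT(P)$.
\end{lem}

\paragraph{Separated pairs.}
Two rankings $y$ and $z$ \emph{separate} a pair of alternatives if its members can be named $a$ and $b$ so that
\[
y(a)<y(b)\le z(a)<z(b)
\qquad\text{or}\qquad
z(a)<z(b)\le y(a)<y(b).
\]
In words, $y$ and $z$ agree on the pair, but place it in intervals of positions that share at most an endpoint.

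\begin{lem}[Reversing a majority]\label{lem:reverse}
Suppose that $y$ and $z$ both rank $a$ above $b$ and do not separate $\{a,b\}$. Then, for every $x$, the ranking $\Med(x,y,z)$ places $a$ above $b$ with probability $1$.
\end{lem}

\begin{proof}
We have $y(a)<y(b)$ and $z(a)<z(b)$. As the pair is not separated, also $z(a)<y(b)$ and $y(a)<z(b)$. By (M1),
\[
\mu(a)\le\max\{y(a),z(a)\}<\min\{y(b),z(b)\}\le\mu(b).\qedhere
\]
\end{proof}

Up to the treatment of endpoints, separated pairs are the \emph{crossings} of the permutation $z\circ y^{-1}$, a statistic from enumerative combinatorics; see Corteel~\cite{Cor07}. We give a direct proof of the inequality that we need.

\begin{lem}[Counting separated pairs]\label{lem:count}
Any two rankings $y$ and $z$ separate at most $K(y,z)$ pairs.
\end{lem}

\begin{proof}
Define two sets of ordered pairs,
\begin{align*}
S_{yz}&:=\{(a,b): y(a)<y(b)\le z(a)<z(b)\},\\
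I_{yz}&:=\{(a,b): y(a)<z(a)<y(b)\text{ and }z(b)<z(a)\}.
\end{align*}
Define $S_{zy}$ and $I_{zy}$ by exchanging the roles of $y$ and $z$. The number of separated pairs is at most $|S_{yz}|+|S_{zy}|$.

We first show that $|S_{yz}|\le|I_{yz}|$. Fix an alternative $a$ with $y(a)<z(a)$; no other alternative is the first entry of a pair in $S_{yz}$. Let $t:=z(a)$. Each of $y$ and $z$ has exactly $t$ alternatives in its top $t$ positions, so the sets
\[
U:=\{b: y(b)\le t<z(b)\}
\qquad\text{and}\qquad
V:=\{b: z(b)\le t<y(b)\}
\]
have the same size. If $(a,b)\in S_{yz}$, then $b\in U$. If $b\in V$, then $b\ne a$ because $y(a)<t$. Hence $z(b)<t$, and so $(a,b)\in I_{yz}$. Summing over $a$ gives $|S_{yz}|\le|I_{yz}|$. By symmetry, $|S_{zy}|\le|I_{zy}|$.

Every pair in $I_{yz}$ or $I_{zy}$ is ordered differently by $y$ and $z$. Take any pair that they order differently, and name it so that $y(a)<y(b)$ and $z(b)<z(a)$. It can occur in $I_{yz}$ only as $(a,b)$, which requires $z(a)<y(b)$. It can occur in $I_{zy}$ only as $(b,a)$, which requires $y(b)<z(a)$. These conditions exclude each other, so $|I_{yz}|+|I_{zy}|\le K(y,z)$.
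\end{proof}

\paragraph{An inequality for a single pair.}
The last ingredient is the following bound, whose proof is in Appendix~\ref{app:scalar}.

\begin{lem}\label{lem:scalar}
Let $q,\gamma\in[0,1]$ and $\beta\in[0,(1-q)^2]$ satisfy $\gamma\le 3q^2-2q^3+3q\beta$. Then
\[
\frac32q(1-q)+\frac14\big(q+(1-2q)\gamma\big)+\frac1{20}\big(2q(1-q)-\beta\big)\le\frac{37}{20}\,q.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $\sigma$ be an optimal ranking for $P$, and let $x,y,z$ be the three sampled ballots. All sums below range over the pairs $(a,b)$ with $\sigma(a)<\sigma(b)$. For each such pair, define
\begin{align*}
q_{ab}&:=\Pr[x\text{ ranks $b$ above $a$}],\\
\gamma_{ab}&:=\Pr[\Med(x,y,z)\text{ ranks $b$ above $a$}],\\
\beta_{ab}&:=\Pr[y\text{ and }z\text{ both rank $a$ above $b$ and separate }\{a,b\}].
\end{align*}
Then $\OPT(P)/n=\sum q_{ab}$, and $\beta_{ab}\le(1-q_{ab})^2$.

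Consider a uniformly random voter, chosen independently of the mechanism. She disagrees with the dictator step on $\{a,b\}$ with probability $2q_{ab}(1-q_{ab})$. She disagrees with the median step with probability $q_{ab}(1-\gamma_{ab})+(1-q_{ab})\gamma_{ab}$. Therefore
\begin{equation}\label{eq:cost}
\frac{\SC(P)}{n}=\sum\Big[\frac32q_{ab}(1-q_{ab})+\frac14\big(q_{ab}+(1-2q_{ab})\gamma_{ab}\big)\Big].
\end{equation}

We bound $\gamma_{ab}$ according to how many sampled ballots rank $b$ above $a$. If none does, then by (M3) the median step ranks $a$ above $b$. The probability that at least two do is $3q_{ab}^2-2q_{ab}^3$. If exactly one does, then by Lemma~\ref{lem:reverse} the median step can rank $b$ above $a$ only if the other two separate the pair. There are three choices for the dissenting ballot, and the ballots are independent. Hence
\begin{equation}\label{eq:gamma}
\gamma_{ab}\le 3q_{ab}^2-2q_{ab}^3+3q_{ab}\beta_{ab}.
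\end{equation}

Taking expectations in Lemma~\ref{lem:count} gives $\sum\beta_{ab}\le\E[K(y,z)]=\sum2q_{ab}(1-q_{ab})$. Equivalently,
\begin{equation}\label{eq:budget}
0\le\sum\frac1{20}\big(2q_{ab}(1-q_{ab})-\beta_{ab}\big).
\end{equation}
Add \eqref{eq:budget} to \eqref{eq:cost}. By \eqref{eq:gamma}, Lemma~\ref{lem:scalar} applies to every term of the resulting sum. We conclude that
\[
\frac{\SC(P)}{n}\le\frac{37}{20}\sum q_{ab}=\frac{37}{20}\cdot\frac{\OPT(P)}{n}.\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{A lower bound of $31/30$ for all strategyproof mechanisms}

\begin{thm}\label{thm:lower}
If $m\ge5$ and $n$ is a multiple of $11$, then every mechanism that is strategyproof in expectation has approximation ratio at least $31/30$.
\end{thm}

\paragraph{Moving a group of identical voters.}
We use a standard consequence of strategyproofness, called partial group strategyproofness by Lu et al.~\cite{LSWZ10}. It is also the basic step in the Euclidean lower bounds of Barak and Talgam-Cohen~\cite{BT26}.

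\begin{lem}\label{lem:group}
Let $M$ be strategyproof. Suppose that $P'$ is obtained from $P$ by changing the ballots of some voters, all of whom submit the same ranking $w$ in $P$. Then $D_P(w)\le D_{P'}(w)$.
\end{lem}

\begin{proof}
Change the ballots one at a time. Each change is a possible misreport of a voter whose true ranking is $w$, so it cannot decrease the expected distance between $w$ and the output.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We give the proof for $n=11$. For $n=11r$, replace each voter by $r$ copies, which multiplies all social costs by $r$. Let $M$ be strategyproof with approximation ratio $1+\varepsilon$.

\paragraph{The profiles.}
Take three blocks $A=\{a_1,a_2\}$, $B=\{b_1,b_2\}$ and $C=\{c\}$. All ballots use the same order inside each block, and list the remaining $m-5$ alternatives last, in the same order. A ballot is then described by an ordering of the three blocks. We use three profiles:
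\[
\begin{array}{c|ccc}
 & 5\text{ voters} & 3\text{ voters} & 3\text{ voters}\\
\hline
P & BCA & CAB & ABC\\
P' & BCA & CAB & ACB\\
P'' & BCA & ACB & ABC
\end{array}
\]

For a random output ranking, define the following expected counts:
\begin{itemize}
\item $u_1\in[0,4]$, the number of pairs $(a,b)\in A\times B$ with $b$ above $a$;
\item $u_2\in[0,2]$, the number of $b\in B$ with $c$ above $b$;
\item $u_3\in[0,2]$, the number of $a\in A$ with $a$ above $c$;
\item $u_0\ge0$, the number of other pairs on which the output contradicts the order shared by all ballots.
\end{itemize}
The expected distances from the four kinds of ballots to the output are
\begin{align*}
BCA&:\ (4-u_1)+u_2+u_3+u_0, & CAB&:\ u_1+(2-u_2)+u_3+u_0,\\
ABC&:\ u_1+u_2+(2-u_3)+u_0, & ACB&:\ u_1+(2-u_2)+(2-u_3)+u_0.
\end{align*}
Let $u_j$, $u_j'$ and $u_j''$ denote the counts for $M(P)$, $M(P')$ and $M(P'')$. Summing over the voters gives
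\begin{align}
\SC(P)&=32+u_1+5u_2+5u_3+11u_0,\label{eq:P}\\
\SC(P')&=36+u_1'+(2-u_2')+5u_3'+11u_0',\label{eq:P1}\\
\SC(P'')&=36+u_1''+5u_2''+(2-u_3'')+11u_0''.\label{eq:P2}
\end{align}
The rankings $BCA$, $CAB$ and $ABC$ have total cost $36$ on $P$, $P'$ and $P''$, respectively. Each of the three social costs is therefore at most $36+36\varepsilon$.

\paragraph{The incentive constraints.}
By \eqref{eq:P1}, we have $u_1'+u_0'\le36\varepsilon$. Lemma~\ref{lem:group}, applied to the three voters with ballot $ABC$, gives
\[
D_P(ABC)\le D_{P'}(ABC)=u_1'+u_2'+(2-u_3')+u_0'\le4+36\varepsilon.
\]
In the same way, \eqref{eq:P2} gives $u_1''+u_0''\le36\varepsilon$, and
\[
D_P(CAB)\le D_{P''}(CAB)=u_1''+(2-u_2'')+u_3''+u_0''\le4+36\varepsilon.
\]
Since $D_P(ABC)+D_P(CAB)=4+2u_1+2u_0$, it follows that
\begin{equation}\label{eq:u1}
u_1\le2+36\varepsilon.
\end{equation}

\paragraph{Bounding the cost on the sincere profile.}
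For each $(a,b)\in A\times B$, every ranking has $b$ above $a$, or $c$ above $b$, or $a$ above $c$. Summing over the four choices of $(a,b)$ gives $u_1+2u_2+2u_3\ge4$. Combining this with \eqref{eq:P} and \eqref{eq:u1},
\[
36+36\varepsilon\ge\SC(P)\ge32+u_1+\tfrac52(4-u_1)=42-\tfrac32u_1\ge39-54\varepsilon.
\]
Thus $\varepsilon\ge1/30$.
\end{proof}

\subsection{A lower bound of $2-2/n$ for pairwise mechanisms}

The next bound does not assume strategyproofness. It rests on the subadditivity of coalitional power, which is due to Barber\`a and Sonnenschein~\cite{BS78}. We include the short argument.

\begin{thm}\label{thm:pairwise}
If $m\ge3$ and $n\ge2$, then every pairwise mechanism has approximation ratio at least $2-2/n$.
\end{thm}

\begin{proof}
Let $\phi_{ab}(S)$ be the probability that $a$ is placed above $b$ when $S$ is the set of voters who rank $a$ above $b$. We may assume that the ratio is finite. The mechanism must then return the common ballot whenever all ballots are equal, so $\phi_{ab}(\emptyset)=0$ and $\phi_{ab}([n])=1$.

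Let $a,b,c$ be distinct alternatives, and let $S,T\subseteq[n]$ be disjoint. Suppose that the voters in $S$ order these alternatives as $acb$, those in $T$ as $bac$, and all others as $cba$. An output with $a$ above $c$ has $a$ above $b$ or $b$ above $c$. Hence
\[
\phi_{ac}(S\cup T)\le\phi_{ab}(S)+\phi_{bc}(T).
\]
Taking $T=\emptyset$ gives $\phi_{ac}\le\phi_{ab}$, and taking $S=\emptyset$ gives $\phi_{ac}\le\phi_{bc}$. These inequalities hold for all distinct $a,b,c$, so all the functions $\phi_{ab}$ are equal to a single function $\phi$. It is subadditive on disjoint sets and $\phi([n])=1$. Some voter $i$ therefore has $\phi(\{i\})\ge1/n$.

Now let all voters submit the same ranking, except that voter $i$ swaps one adjacent pair. The optimal cost is $1$. This pair alone contributes
\[
(n-1)\phi(\{i\})+1-\phi(\{i\})\ge 2-\frac2n
\]
to the social cost.
\end{proof}

\section{Discussion}\label{sec:discussion}

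We have shown that the best ratio achievable by strategyproof rank aggregation lies strictly between $1$ and $2$. Finding its exact value is the main problem left open.

The ratio of $\DoM$ itself lies between $7/4$ and $37/20$ (Proposition~\ref{prop:tight}). A sharper analysis therefore cannot go below $7/4$, and neither can a change of the mixing probability, since a larger weight on the median step breaks strategyproofness. One way forward may be to use the dictator only in those parts of the ranking where the median step can be manipulated.

It would also be interesting to treat other distances on rankings, such as Spearman's footrule and the Ulam distance. Small samples are known to beat the factor $2$ for these distances when incentives are ignored~\cite{CDN26}. The approach taken here would need an analogue of Lemma~\ref{lem:influence}.

Finally, our mechanism is strategyproof only in expectation. We do not know whether a lottery over deterministic strategyproof rules can achieve a ratio bounded away from $2$.

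\appendix

\section{Proof of Lemma~\ref{lem:scalar}}\label{app:scalar}

\begin{proof}
Let $L$ be the left-hand side of the claimed inequality.

If $q\ge1/2$, then $(1-2q)\gamma\le0$ and $2q(1-q)\le q$. Hence $L\le\frac34q+\frac14q+\frac1{20}q\le\frac{37}{20}q$.

If $q<1/2$, then $L$ is increasing in $\gamma$. Substituting the upper bound on $\gamma$ and expanding gives
\[
20L-37q\le\Phi(\beta):=-17q^2-40q^3+20q^4+(15q-30q^2-1)\beta.
\]
The function $\Phi$ is affine in $\beta$, so it suffices to check the two endpoints of $[0,(1-q)^2]$. At the left endpoint,
\[
\Phi(0)=-17q^2-20q^3(2-q)\le0.
\]
At the right endpoint,
\begin{align*}
\Phi\big((1-q)^2\big)&=-1+17q-78q^2+35q^3-10q^4\\
&=-\Big(1-\frac{17}{2}q+2q^2\Big)^2-q^2\Big(\frac74-q+6q^2\Big)\le0.\qedhere
\end{align*}
\end{proof}

\section{The limits of Dictator-or-Median}\label{app:limits}

For $\lambda\in[0,1]$, let $\DoM_\lambda$ perform the median step with probability $\lambda$ and the dictator step otherwise. Thus $\DoM=\DoM_{1/4}$.

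\begin{prop}\label{prop:tight}
The following hold.
\begin{enumerate}
\item[(i)] For $n,m\ge2$, the ratio of $\DoM_\lambda$ is at least $2-\lambda-2(1-\lambda)/n$. In particular, the worst-case ratio of $\DoM$ is at least $7/4$.
\item[(ii)] If $\lambda>1/4$, then $\DoM_\lambda$ is not strategyproof for $m=10$ and all sufficiently large odd $n$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), let all voters submit the same ranking, except for one voter who swaps an adjacent pair. The optimal cost is $1$. The dictator step has social cost $2-2/n$, and the median step has social cost at least $1$.

For (ii), consider the rankings
\begin{align*}
x&=e_1\,e_2\,e_3\,e_4\,a\,b\,f_1\,f_2\,f_3\,f_4,\\
y&=a\,f_1\,f_2\,f_3\,e_1\,e_2\,e_3\,e_4\,f_4\,b,\\
z&=f_1\,f_2\,f_3\,f_4\,e_3\,e_4\,e_1\,e_2\,a\,b,
\end{align*}
and let $x'$ be $x$ with $a$ and $b$ swapped. For the triple $(x,y,z)$, the alternatives with median position $5$ are $a,e_1,e_3$, and those with median position $6$ are $e_2,e_4$. Replacing $x$ by $x'$ moves the median position of $a$ to $6$ and changes no other median position. The probability that $e_j$ is placed above $a$ rises by $1/2$ for each $j\in[4]$. Hence $C_x(x,y,z)-C_x(x',y,z)=2$.

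Let one voter have true ranking $x$. Let half of the other voters submit $y$, and the other half $z$. Suppose that the first voter reports $x'$. She loses $1/n$ in the dictator step. In the median step, she is sampled exactly once with probability $\frac3n(1-\frac1n)^2$. In that case the other two ballots differ with probability $1/2$, and then she gains $2$; otherwise her report has no effect. She is sampled at least twice with probability at most $3/n^2$, and then she loses $1$. Her expected cost therefore changes by at most
\[
\frac1n\Big((1-\lambda)-3\lambda\Big(1-\frac1n\Big)^2+\frac{3\lambda}{n}\Big).
\]
The expression in parentheses tends to $1-4\lambda<0$ as $n$ grows.
\end{proof}

\end{document}
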